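\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\tM{\widetilde{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Exponential Iterated Integrals and the de Rham Theorem\\ for Loop Spaces in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller's solvable de Rham theorem identifies the closed exponential iterated integrals on a manifold, with exponents in a suitable module of closed $1$-forms, with the coordinate ring of a relative solvable completion of the fundamental group. We remove the hypotheses on the exponents and extend the theorem to forms of higher degree on the loop space. With flat bundles as exponents, it holds in all degrees for every closed manifold whose fundamental group is virtually a surface group of genus at least two. No condition is placed on the higher homotopy groups. For virtually polycyclic fundamental groups it holds through degree $2$, and in all degrees through dimension $5$. Both bounds are sharp unless the group is virtually cyclic.
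\end{abstract}

\section{Introduction}

Let $M$ be a connected manifold with base point $x$, fundamental group $\pi$ and loop space $\Omega=P_{x,x}M$. How much of the cohomology of $\Omega$ can be computed by integrating forms on $M$ along paths? K.-T.~Chen \cite{chen} gave two answers. The closed iterated integrals of $1$-forms make up the coordinate ring of the unipotent completion of $\pi$. And if $M$ is simply connected and of finite type, iterated integrals of forms of all degrees compute $H^\bullet(\Omega;\CC)$.

Miller \cite{miller} improved the first answer by means of the \emph{exponential iterated integrals}
\[
\int e^{\delta_0}\omega_1e^{\delta_1}\cdots\omega_ne^{\delta_n},
\]
where the $\delta_i$ and $\omega_i$ are $1$-forms. His solvable de Rham theorem \cite[Theorem 6.1]{miller} concerns a $\ZZ$-module $L$ of closed $1$-forms with finitely generated image in $H^1(M;\CC)$. It says that the homotopy invariant integrals with exponents in $L$ make up the coordinate ring of the solvable completion of $\pi$ relative to the characters $e^{\int\delta}$, $\delta\in L$.

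That theorem restricts the exponents, and it concerns degree zero only. We first remove the restriction. By an \emph{exponent} we mean a complex vector bundle with connection, and a $1$-form $\delta$ stands for the trivial line bundle with connection $d+\delta$. A \emph{family of exponents} is a set $L$ of exponents which contains the trivial one and is closed, up to isomorphism, under tensor products and duals. Every $\ZZ$-module of $1$-forms is an example. Letting the $\omega_i$ have any positive degree gives a complex $EB^L=EB^\bullet(M,x)^L$ of forms on $\Omega$.

Let $\Lambda$ be the set of irreducible representations of $\pi$ that occur as flat composition factors of members of $L$. A \emph{$\Lambda$-module} is a finite dimensional representation whose composition factors lie in $\Lambda$. The matrix entries of $\Lambda$-modules span a Hopf algebra $\cO$. It is the coordinate ring of the completion of $\pi$ relative to the proreductive group whose irreducible representations are $\Lambda$. When $L$ is a module of $1$-forms, $\Lambda$ consists of the characters defined by its closed members, and this completion is the relative solvable completion.

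\begin{theorem}\label{zero}
Let $M$ be any connected manifold and $L$ any family of exponents. The inclusion $EB^\Lambda\subseteq EB^L$ is an isomorphism on cohomology in all degrees, and integration induces a Hopf algebra isomorphism $H^0(EB^L)\cong\cO$.
\end{theorem}

Thus $1$-forms that are not closed never produce new classes. In particular they do not reach the characters that are nontrivial on the torsion of $H_1(M;\ZZ)$. Those are obtained by taking flat line bundles as exponents.

In higher degrees the group algebra $\CC\pi=H_0(\Omega)$ is replaced by the Pontryagin algebra $\cP=H_\bullet(\Omega;\CC)$. Let $\cR^\bullet\subseteq H^\bullet(\Omega;\CC)$ be spanned by the matrix entries of the finite dimensional graded $\cP$-modules that are $\Lambda$-modules for $\pi$. Then $\cR^0=\cO$, and we shall see that integration gives a map
\begin{equation}\label{dR}
H^k(EB^L)\longrightarrow\cR^k.
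\end{equation}
Both of Chen's theorems, and Miller's, assert that (\ref{dR}) is bijective in special cases. Call $M$ \emph{tame} if it is the interior of a compact manifold with possibly empty boundary. Call $L$ \emph{full} if $\Lambda$ contains all finite dimensional irreducible representations. Our main result is proved in Section~\ref{surfaces}.

\begin{theorem}\label{main}
Suppose that $M$ is tame, that $L$ is full, and that $\pi$ has a subgroup of finite index which is the fundamental group of a closed orientable surface of genus at least $2$. Then integration induces a Hopf algebra isomorphism
\[
H^\bullet(EB^L)\cong\cR^\bullet
\]
in all degrees. By a degenerate case of the proof, the same holds if $\pi$ is virtually free.
\end{theorem}

Genus one behaves differently. In Section~\ref{polycyclic} we find the exact range of validity for all virtually polycyclic groups. Such a group has a normal series with finite or abelian factors. Its \emph{weights} are the composition factors of the complexified abelian factors under conjugation.

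\begin{theorem}\label{poly}
Suppose that $M$ is tame, that $\pi$ is virtually polycyclic, and that $\Lambda$ contains its weights. Then (\ref{dR}) is bijective for $k\le2$. If $H_j(\tM;\CC)=0$ for $j\ge4$, where $\tM$ is the universal cover, it is bijective for all $k$.
\end{theorem}

This applies to Miller's own exponents when, for example, $\pi$ is nilpotent or of the form $\ZZ^r\rtimes\ZZ$.

\begin{theorem}\label{counter}
Let $\pi$ be a finitely presented group containing $\ZZ^2$, and let $n\ge6$. There are a closed $n$-manifold with fundamental group $\pi$ and a closed $4$-form $\omega$ on it such that $\int\omega$ vanishes on $H_3(\Omega)$, but is not exact in $EB^L$ for any $L$.
\end{theorem}

\begin{corollary}\label{sharp}
Let $\pi$ be virtually polycyclic and $n\ge4$, and use full families of exponents. The map (\ref{dR}) is bijective through degree $m$ for every closed $n$-manifold with fundamental group $\pi$ if and only if $m\le2$, or $n\le5$, or $\pi$ is virtually cyclic.
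\end{corollary}

We do not determine all groups for which the conclusion of Theorem~\ref{main} holds.

The closest earlier work is as follows. Hain \cite{hain} proved a de Rham theorem in degree zero relative to any reductive algebraic representation, and introduced higher iterated integrals with flat coefficients. For flat exponents, the last assertion of Theorem~\ref{zero} is essentially his theorem. Kasuya \cite{kasuya} showed that invariant forms suffice to describe the algebraic hull of the fundamental group of a solvmanifold by Miller's integrals. In higher degrees, Pridham \cite{pridham} identified the relative Malcev homotopy groups when $\pi$ is good and the higher homotopy groups have finite rank and carry representations of the relative completion. Surface groups are good \cite{ktp,pridham}, but the finite rank hypothesis already fails for the connected sum of $\CC P^2$ with the product of a hyperbolic surface and $S^2$. Theorems~\ref{main} and~\ref{poly} have no such hypothesis. The range $k\le2$ is analogous to the stable range of Dror and Dwyer \cite{dd} for homology localization. Other sources of ideas are credited where they are used.

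\section{Notation and Conventions}

Homology and cohomology have complex coefficients unless others are shown. We fix $\tilde x\in\tM$ over $x$. Forms on spaces of piecewise smooth paths are understood in Chen's sense, through their pullbacks to \emph{plots}, which are piecewise smooth families of paths indexed by convex sets. By the Milnor--Moore theorem $\cP=U\rtimes\pi$, where $U$ is the homology of the loop space of $\tM$ and is the enveloping algebra of $\pi_{\bullet+1}(\tM)\otimes\CC$.

For an exponent $\delta$ we write $E^\bullet(M;\delta)$ for the $\delta$-valued forms, $V_\delta$ for the fiber at $x$, and $\Theta_\delta$ for the curvature. The transport $T_\delta(\gamma)$ goes from the end of $\gamma$ to its beginning, so that $T_\delta(\alpha\beta)=T_\delta(\alpha)T_\delta(\beta)$. Parallel subbundles correspond to holonomy invariant subspaces of $V_\delta$, and parallel homomorphisms to intertwiners. Hence exponents have composition series, and Schur's lemma applies to them. We identify flat exponents with representations of $\pi$.

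A tensor product of flat subquotients of $\delta$ and $\delta'$ is a flat subquotient of $\delta\otimes\delta'$. So $\Lambda$-modules are closed under tensor products, as well as duals, subquotients and extensions. For any $\pi$-module $Q$, let $Q_\Lambda$ be the union of its $\Lambda$-submodules. Thus $\cO=(\CC^\pi)_\Lambda$. As for any affine group scheme, $\cO$ is injective among unions of $\Lambda$-modules, and if $Q=Q_\Lambda$ then $Q\otimes\cO$ is a direct sum of copies of $\cO$.

\section{Higher Exponential Iterated Integrals}

In this section we define the integrals and establish their formal properties. Iterated integrals twisted by a curved connection are also studied in \cite{gr}.

\begin{definition}
Let $\delta_0,\ldots,\delta_n$ be exponents and let $\omega_i\in E^{p_i}(M;\Hom(\delta_i,\delta_{i-1}))$, with $p_i\ge1$. Given a plot of paths starting at $x$, trivialize the pullback of each $\delta_i$ by transport back to $t=0$. Write the pullback of a form $\omega$ as $dt\wedge\omega'+\omega''$, where $\omega'$ and $\omega''$ do not involve $dt$. Put
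\[
\int e^{\delta_0}\omega_1e^{\delta_1}\cdots\omega_ne^{\delta_n}
=\Big(\int_{0\le t_1\le\cdots\le t_n\le1}\omega_1'(t_1)\wedge\cdots\wedge\omega_n'(t_n)\,dt_1\cdots dt_n\Big)T_{\delta_n}.
\]
On $\Omega$ this is a $\Hom(V_{\delta_n},V_{\delta_0})$-valued form of degree $\sum(p_i-1)$. We abbreviate it to $[\omega_1|\cdots|\omega_n]$ and call $n$ its length. For any set $L$ of exponents, $EB^L$ is the span of the matrix entries of these forms with all $\delta_i\in L$.
\end{definition}

When the $\delta_i$ and $\omega_i$ are $1$-forms, expanding the transports gives Miller's series.

\begin{proposition}\label{dformula}
Put $\epsilon_i=\sum_{j\le i}(p_j-1)$. On $\Omega$,
\begin{align*}
d[\omega_1|\cdots|\omega_n]={}&-\sum_{i=0}^n(-1)^{\epsilon_i}[\cdots|\omega_i|\Theta_{\delta_i}|\omega_{i+1}|\cdots]
-\sum_{i=1}^n(-1)^{\epsilon_{i-1}}[\cdots|\nabla\omega_i|\cdots]\\
&-\sum_{i=1}^{n-1}(-1)^{\epsilon_i}[\cdots|\omega_i\wedge\omega_{i+1}|\cdots].
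\end{align*}
\end{proposition}

\begin{proof}
In our trivializations the connections are $d+\theta_i$, where $\theta_i$ has no $dt$ term, $\theta_i(0)=0$ and $\partial_t\theta_i=\Theta_{\delta_i}'$. Since the end point is fixed, $dT_{\delta_n}=-\theta_n(1)T_{\delta_n}$. The $dt$ component of $\nabla\omega_i$ gives, for the differential along the plot,
\[
d\omega_i'=-(\nabla\omega_i)'+\partial_t\omega_i''-\theta_{i-1}\wedge\omega_i'+(-1)^{p_i-1}\omega_i'\wedge\theta_i .
\]
Substitute this in the Leibniz rule, and put $t_0=0$, $t_{n+1}=1$. The terms containing $\theta_i$ insert $-(-1)^{\epsilon_i}(\theta_i(t_{i+1})-\theta_i(t_i))$ after $\omega_i'$, which gives the first sum. The terms $(\nabla\omega_i)'$ give the second. Integrating $\partial_t\omega_i''$ over $t_i$ gives $\omega_i''(t_{i+1})-\omega_i''(t_{i-1})$. The values at $0$ and $1$ vanish. The others give the third sum, because $(\omega_i\wedge\omega_{i+1})'=\omega_i'\wedge\omega_{i+1}''+(-1)^{p_i}\omega_i''\wedge\omega_{i+1}'$.
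\end{proof}

Pulling back along concatenation and subdividing the simplex gives the coproduct
\begin{equation}\label{coproduct}
\Delta[\omega_1|\cdots|\omega_n]=\sum_{i=0}^n[\omega_1|\cdots|\omega_i]\otimes[\omega_{i+1}|\cdots|\omega_n],
\end{equation}
with matrix multiplication understood. The tensor square of the space of forms on $\Omega$ embeds in the forms on $\Omega\times\Omega$, so $\Delta$ is well defined. If $L$ is a family, then $EB^L$ is closed under wedge products. Indeed, the usual shuffle formula holds, with exponents $\delta_i\otimes\delta_j'$ and forms $\omega_i\otimes1$ and $1\otimes\eta_j$. Reversing loops and transposing replaces exponents by their duals, and provides the antipode. So $EB^L$ is a differential graded Hopf algebra. By Fubini's theorem, integration pairs $\Delta$ with the Pontryagin product.

The next lemma extends the formula of \cite[Section 3]{miller} for the transport of a triangular connection.

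\begin{lemma}\label{factors}
If $L$ is any set of exponents and $L'$ is the set of their composition factors, then $EB^L=EB^{L'}$.
\end{lemma}

\begin{proof}
Split a composition series of $\delta$ smoothly. The connection becomes $\nabla_0+N$, where $\nabla_0$ is the connection of the sum $\delta^0$ of the factors and $N$ is strictly block triangular. On every subpath $T_\delta$ is then the finite sum of the integrals $\int e^{\delta^0}Ne^{\delta^0}\cdots Ne^{\delta^0}$, since both solve the same differential equation. Substituting this between $t_i$ and $t_{i+1}$ gives $EB^L\subseteq EB^{L'}$. Conversely, the transport of a factor is a diagonal block of $T_\delta$. The smooth inclusion and projection defining that block can be absorbed into the adjacent forms, or into the choice of matrix entry.
\end{proof}

\section{Algebraic Properties of the Complex}

In this section we find all linear relations among the integrals, and deduce that curved exponents do not affect cohomology. By Lemma~\ref{factors} we may work with a set $L'$ of pairwise nonisomorphic irreducible exponents.

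For $\delta,\delta'\in L'$ let $C(\delta,\delta')\subseteq E^\bullet(M;\Hom(\delta',\delta))$ be the sum of all forms of degree at least $2$ and a fixed complement to $\nabla E^0$ in $E^1$. Put
\[
\cB_n=\bigoplus_{\delta_0,\ldots,\delta_n\in L'}V_{\delta_0}^*\otimes C(\delta_0,\delta_1)\otimes\cdots\otimes C(\delta_{n-1},\delta_n)\otimes V_{\delta_n}.
\]

\begin{proposition}\label{basis}
The map $\iota\colon\bigoplus_n\cB_n\to EB^{L'}$ is bijective.
\end{proposition}

\begin{proof}
If $\omega_i=\nabla f$, then $\omega_i'=\partial_tf$, and integration over $t_i$ gives shorter integrals. So $\iota$ is surjective.

We next prove injectivity on $\cB_0\oplus\cB_1$. Fix finitely many exponents and, for each pair $\delta,\delta'$ of them, finitely many independent forms $\omega_j\in C(\delta,\delta')$ of degree $p$. By the density theorem the holonomies of loops span $\mathcal E=\prod\End V_\delta$.

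Suppose $p=1$. Let $\mathcal N=\bigoplus_{\delta,\delta',j}\Hom(V_{\delta'},V_\delta)$, and give $\mathcal E\oplus\mathcal N$ the algebra structure with $\mathcal N^2=0$. The values of the $T_\delta$ and $[\omega_j]$ on loops span a subalgebra $\mathcal A$ that maps onto $\mathcal E$. We must show $\mathcal N\subseteq\mathcal A$. The bimodules $\Hom(V_{\delta'},V_\delta)$ are simple and pairwise nonisomorphic. So if $\mathcal A\cap\mathcal N\ne\mathcal N$, it is killed by a nontrivial scalar combination of the projections belonging to one pair $\delta,\delta'$. Let $\omega$ be the same combination of the $\omega_j$. Then $[\omega]$ factors through a derivation of $\mathcal E$, which is inner. Thus the connection $\left(\begin{smallmatrix}\nabla&\omega\\0&\nabla\end{smallmatrix}\right)$ on $\delta\oplus\delta'$ has a parallel splitting. This says that $\omega\in\nabla E^0$, a contradiction.

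Suppose $p\ge2$ and $\sum c_j([\omega_j])=0$, where the $c_j$ are linear functionals and the sum runs over all pairs. Evaluate on $p-1$ vector fields along a loop, and multiply one of them by an arbitrary bump function. This shows that the integrand vanishes:
\[
\sum c_j\big(T_\delta(\alpha)\,\omega_j(v_1,\ldots,v_p)\,T_{\delta'}(\beta)\big)=0 .
\]
Here $\alpha$ runs from $x$ to a point $y$, the path $\beta$ returns, and $v_1$ is the velocity at $y$. Inserting retraced arcs changes $v_1$ at will without changing the transports, so all the $v_i\in T_yM$ are arbitrary. By density the transports may be replaced by arbitrary linear maps, independently for the different exponents. Taking maps of rank one gives $\sum_jc_j\otimes\omega_j=0$ for each pair, so all $c_j$ vanish.

We finish by the argument of Heyneman and Radford \cite[5.3.1]{montgomery}. Suppose $\iota(w)=0$, where $w$ has nonzero top component $w_n$ and $n\ge2$ is least. Apply (\ref{coproduct}) and divide both tensor factors by $\iota(\cB_0)$. Only lengths $1,\ldots,n-1$ remain, and $\iota$ is injective in lengths less than $n$. So the component of $\Delta w_n$ in $\cB_1\otimes\cB_{n-1}$ vanishes. This forces $w_n=0$.
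\end{proof}

The following is a version with several objects of the familiar fact that curvature makes a bar complex acyclic (compare \cite[Section 3]{ct}).

\begin{proposition}\label{curved}
If $\Lambda$ is the set of flat members of $L'$, then $EB^{L'}/EB^\Lambda$ is acyclic.
\end{proposition}

\begin{proof}
By Proposition~\ref{basis} the quotient is the sum of those summands of the $\cB_n$ that involve a curved exponent. The new entries in Proposition~\ref{dformula} have degree at least $2$, so that formula applies to these summands as it stands. Let $d_+$ denote its first sum.

For each curved $\delta$ choose a functional $\ell$ on the $2$-forms in $C(\delta,\delta)$ with $\ell(\Theta_\delta)=1$. Extend it by zero to other degrees and other pairs. If $\delta_k$ is the first curved exponent of a word, put
\[
h[\omega_1|\cdots|\omega_n]=-(-1)^{\epsilon_k}\ell(\omega_{k+1})\,[\omega_1|\cdots|\omega_k|\omega_{k+2}|\cdots|\omega_n],
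\]
which is read as zero if $k=n$. In $hd_+$, insertion at position $k$ returns the original word. Insertions at later positions cancel against $d_+h$, because deleting a $2$-form lowers each later $\epsilon_i$ by one. Thus $hd_++d_+h=1$, and $hd+dh-1$ lowers length. So $hd+dh$ is an invertible chain map which is homotopic to zero.
\end{proof}

\section{The Solvable de Rham Theorem for Arbitrary Exponents}\label{structure}

Fix a family $L$, and let $A=E^\bullet(\tM)_\Lambda$, where $\pi$ acts by deck transformations. This is a differential graded algebra. It is the analogue, for the whole relative completion, of the complex of Deligne used in \cite{hain}. If $df\in A$ then $f\in A$, because the translates of $f$ and the constants span an extension of $\Lambda$-modules. Hence $H^0(A)=\CC$ and $H^1(A)=0$.

Let $\bar A$ be the sum of $A^{\ge2}$ and a complement to $dA^0$ in $A^1$. Let $B(A)=\bigoplus_n\bar A^{\otimes n}$ be the bar construction, with the grading, differential and coproduct of ordinary iterated integrals.

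\begin{proposition}\label{product}
Sending $[\eta_1|\cdots|\eta_n]\otimes\phi$ to $\phi$ times the integral $\int\eta_1\cdots\eta_n$ over the lifts of loops to $\tM$ gives an isomorphism of complexes
\[
B(A)\otimes\cO\cong EB^\Lambda .
\]
\end{proposition}

\begin{proof}
Lifts start at $\tilde x$, and the lifts of a plot of loops have a common end point $g\tilde x$. So the map commutes with $d$. In parallel frames on $\tM$, forms with values in $\Lambda$-modules have entries in $A$, and transports around loops have entries in $\cO$. Exact $1$-forms can be removed by integration, and $g\mapsto f(g\tilde x)$ lies in $\cO$ for $f\in A^0$. So the image contains $EB^\Lambda$.

Conversely, each $\eta_i$ is a component of a form $\theta_i$ on $M$ with values in a $\Lambda$-module $V_i$, and $\phi$ is a matrix entry of a $\Lambda$-module $\delta_n$. Put $\delta_{i-1}=V_i\otimes\delta_i$ and $\omega_i=\theta_i\otimes1$. Our form is a matrix entry of $[\omega_1|\cdots|\omega_n]$, and so lies in $EB^\Lambda$ by Lemma~\ref{factors}.

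If $\sum b_j\otimes\phi_j$ maps to zero, then $b=\sum\phi_j(g)b_j$ vanishes on the paths from $\tilde x$ to $g\tilde x$. Append one such path to the loops at $\tilde x$. This turns $b$ into an iterated integral on the loop space of $\tM$ with the same longest terms. Since $\bar A^1$ contains no nonzero exact form, Proposition~\ref{basis} for $\tM$ gives $b=0$. As $g$ is arbitrary, the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
The first assertion is Lemma~\ref{factors} with Proposition~\ref{curved}. Since $d$ is injective on $\bar A^1$, inspection of longest terms shows that $H^0(B(A))=\CC$. Now apply Proposition~\ref{product}.
\end{proof}

We can now define (\ref{dR}). Each class in $H^\bullet(EB^L)$ lies in a finite dimensional graded subcomodule. Integration makes this a $\cP$-module on which $\pi$ acts with matrix entries in $\cO$, so it is a $\Lambda$-module. The class integrates to one of its matrix entries, and thus to an element of $\cR$.

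Let $\bar\cR\subseteq U^*$ be the restriction of $\cR$ to $U$. It is a connected graded coalgebra, and lies in $(U^*)_\Lambda$ for the conjugation action. Integration over loops in $\tM$ is a coalgebra map
\[
\kappa\colon H^\bullet(B(A))\to\bar\cR .
\]

\begin{lemma}\label{kappa}
If $\kappa$ is bijective in degree $k$, so is (\ref{dR}).
\end{lemma}

\begin{proof}
The space $H=H^k(EB^L)$ is a Hopf module over $\cO$, so $H=H^{\mathrm{co}}\otimes\cO$, where $H^{\mathrm{co}}$ is the space of coinvariants \cite[1.9.4]{montgomery}. Dividing by the augmentation ideal of $\cO$ identifies $H^{\mathrm{co}}$ with $H^k(B(A))$. For $h\in H^{\mathrm{co}}$, the class $h\phi$ takes the value $\kappa(h)(u)\,\phi(g)$ on $ug\in\cP$. So integration is the injection $\kappa\otimes1$, with image $\bar\cR^k\otimes\cO$. By matrix multiplication this image contains $\cR^k$.
\end{proof}

\section{Partial Representations of Surface Groups}\label{partial}

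The proof of Theorem~\ref{main} requires a large supply of finite dimensional modules, which we construct here. The first two lemmas form a linear analogue of Scott's theorem \cite{scott} on finite covers of surfaces. Let $g\ge2$, $q=4g$, and
\[
(s_1,\ldots,s_q)=(a_1,b_1,a_1^{-1},b_1^{-1},\ldots,a_g,b_g,a_g^{-1},b_g^{-1}),\qquad
\pi=\langle a_i,b_i\mid s_q\cdots s_2s_1\rangle .
\]
Call the $s_i$ \emph{letters}, and read their indices modulo $q$. Joining $s_{i-1}^{-1}$ to $s_i$ for each $i$ arranges the letters in a cycle of length $q$, the \emph{link}.

\begin{definition}
A \emph{partial representation} is a finite dimensional vector space $S$ with subspaces $D_s$ and isomorphisms $s\colon D_s\to D_{s^{-1}}$, one for each letter, where inverse letters give inverse maps. Let $Z_i$ be the space of vectors on which $s_{i+q-1}\cdots s_i$ is defined and acts as the identity. We call $S$ \emph{$c$-convex} if $s_{i+c-1}\cdots s_i$ has domain $Z_i$ for every $i$.
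\end{definition}

Note that $s_iZ_i=Z_{i+1}$, and that $S$ is $2$-convex exactly when $D_{s_{i-1}^{-1}}\cap D_{s_i}=Z_i$ for all $i$. A morphism is a linear map that respects domains and commutes with the letters.

Both lemmas use the following enlargement $S'$ of $S$. For each letter $s$ adjoin a copy $sS$ of $S$, identifying $sv$ with its value in $S$ when $v\in D_s$. Then $S'/S=\bigoplus_s Q_s$, where $Q_s\cong S/D_s$ is the image of $sS$. The letter $s$ is now defined on $S+s^{-1}S$.

\begin{lemma}\label{convex}
Let $E$ be a $\pi$-module over any field, and let $S_0\subseteq E$ be a partial representation. The inclusion factors as $S_0\subseteq S''\to E$, with $S''$ a $2$-convex partial representation.
\end{lemma}

\begin{proof}
We begin with the perimeter method of McCammond and Wise \cite{mw}. Among the partial representations with $S_0\subseteq S\subseteq E$, choose one that minimizes $\sum_i\dim(D_{s_i}/Z_i)$. Suppose that $v\notin Z_i$ and that the first $j$ letters $s_i,s_{i+1},\ldots$ can be applied to $v$. Adjoin the rest of its circuit around the relator. This raises $\sum\dim D_{s_i}$ by at most $2(q-j)$, and $\sum\dim Z_i$ by at least $q$. Therefore $j\le q/2$.

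Take $q$ copies of $S$, and let $t$ be the partial operator that maps copy $i$ to copy $i+1$ by $s_i$. If $O^j$ is the domain of $t^j$, then $t$ embeds $O^{j+1}/O^{j+2}$ in $O^j/O^{j+1}$, and $O^{q/2+1}=\bigoplus Z_i$. As in the construction of a Jordan basis, a complement to $\bigoplus Z_i$ has a homogeneous basis made of \emph{strings} $v,tv,\ldots,t^jv$ with $0\le j\le q/2$. The last vectors of strings in copy $i$ form a basis of $S/D_{s_i}$. The first vectors form a basis of $S/D_{s_{i-1}^{-1}}$.

In $S'$ each string extends by one step at each end. It still lacks at least $q/2-2\ge2$ steps of a full circuit. Close it up by adjoining new basis vectors at the missing positions, and call the result $S''$. Then $S''/S$ is the direct sum of the $Q_s$ and the lines spanned by the new vectors.

The extended ends of strings supply one basis of $Q_s$, and the extended beginnings another. On these two bases we have defined the two neighbors of $s^{-1}$ in the link, respectively. So three consecutive letters of the link are defined over $Q_s$, and two adjacent letters on each new line. In particular, the vectors on which a given letter $s$ has been newly prescribed are independent modulo $S+s^{-1}S$. Hence $S''$ is a partial representation, and each domain is the preimage of a sum of summands of $S''/S$.

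Both $s_{i-1}^{-1}$ and $s_i$ are defined only over $Q_{s_{i-1}}$, over $Q_{s_i^{-1}}$, and on the new lines in position $i$. All these, and $S$ itself, are spanned by vectors of closed circuits in position $i$. So $S''$ is $2$-convex. The map to $E$ extends because the relator acts trivially on $E$.
\end{proof}

\begin{lemma}\label{extend}
Every complex $4$-convex partial representation $S$ is contained in a finite dimensional representation $V$ of $\pi$ such that
\begin{equation}\label{induced}
S\cap s^{-1}S=D_s\quad\text{for every letter }s.
\end{equation}
\end{lemma}

\begin{proof}
Take a vector space $V\supseteq S$ of large dimension. The words $s_4\cdots s_1$ and $s_q\cdots s_5$ are products of commutators in disjoint sets of generators. On $S$ they define mutually inverse maps between $Z_1$ and $Z_5$.

Let $w$ be either word, with its letters renumbered from $1$, and let $Z$ be its domain. Let $\mathcal X$ be the variety of extensions of its generators to automorphisms of $V$ that satisfy (\ref{induced}). This is open in a product of affine spaces. Evaluating $w$ gives a morphism from $\mathcal X$ to the smooth irreducible variety
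\[
\mathcal Y=\{c\in SL(V)\mid c|_Z=w|_Z\}.
\]
It suffices to show that this morphism is dominant. For then the values of the first word and the inverses of the values of the second contain dense open subsets of the same variety, and so they meet. We compute the differential in the manner of \cite{goldman}, at a point chosen as follows.

Extend all generators to automorphisms of $S'$, and write $V=S'\oplus\CC^n$. Let $\lambda_1,\ldots,\lambda_n$ be the coordinates on $\CC^n$ and $\mu_1,\ldots,\mu_m$ a basis of $(S'/S)^*$, where $n>m$. Together they form a basis of the annihilator $S^\perp$. Let $a,b$ be the generators in the first commutator of $w$. Let $a$ act diagonally on $\CC^n$, with distinct eigenvalues that do not occur on $S'$, and let the other generators act trivially there. Finally, precompose $b$ with an automorphism fixing $S$ pointwise, so that
\[
b^*\lambda_1=\lambda_1+\cdots+\lambda_n,\qquad b^*\lambda_{j+1}=\mu_j\quad(1\le j\le m).
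\]
Condition (\ref{induced}) holds by the construction of $S'$.

Suppose that $\xi\in\End V$ and $\tr(\xi\,w^{-1}dw)=0$ at this point. Put $\xi_1=\xi$ and $\xi_{i+1}=s_i\xi_is_i^{-1}$. Varying $a$ to $a(1+\varepsilon h)$, where $h|_{D_a}=0$, gives $\tr((\xi_1-\xi_4)h)=0$. So $\xi_1-\xi_4$ has image in $D_a$. Likewise $\xi_2-\xi_5$ has image in $D_b$. Conjugating by $a$ and $b$, we see that $\xi_2-\xi_3$ and $\xi_3-\xi_4$ have image in $S$. The same holds for every commutator. Therefore all the $\xi_i^*$ have the same restriction $\eta\colon S^\perp\to V^*$, and $\eta s^*\lambda=s^*\eta\lambda$ whenever $\lambda$ and $s^*\lambda$ lie in $S^\perp$.

Taking $s=a$ shows that each $\lambda_j$ is an eigenvector of $\eta$. Taking $s=b$ then shows that $\eta$ is a scalar. After subtracting this scalar, every $\xi_i$ has image in $S$. By (\ref{induced}), $\xi$ has image in $Z$. So the image of $w^{-1}dw$ consists of all traceless endomorphisms that vanish on $Z$, which is the tangent space of $\mathcal Y$.
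\end{proof}

\begin{corollary}\label{fpinj}
Let $\cO$ be the span of the matrix entries of all finite dimensional representations of $\pi$. If $P\to P'$ is an injective map of finitely generated free $\CC\pi$-modules, then every map $P\to\cO$ extends to $P'$.
\end{corollary}

\begin{proof}
The image $V_0$ of $P$ is finite dimensional, and it embeds in the finitely presented pushout $E=V_0\oplus_PP'$. Apply all words of length at most $r$ to a finite generating set of $E$. Let $S_0$ be the span, with $D_s=S_0\cap s^{-1}S_0$. For large $r$ it contains $V_0$, and every morphism from $S_0$ to a $\pi$-module extends to $E$. The two lemmas therefore give a map from $E$ to a finite dimensional $V$ which is injective on $V_0$. Now extend the inclusion $V_0\subseteq\cO$ to $V$.
\end{proof}

We pass to Lie algebras. A \emph{polygon of Lie algebras} is a positively graded complex Lie algebra $\mathfrak s$ of finite type, with subalgebras $\mathfrak d_s$ and Lie isomorphisms $s\colon\mathfrak d_s\to\mathfrak d_{s^{-1}}$ that form a $2$-convex partial representation in each degree. Put $\mathfrak z_i=\mathfrak d_{s_{i-1}^{-1}}\cap\mathfrak d_{s_i}$. A \emph{module} over the polygon is a graded vector space with actions of $\mathfrak s$ and $\pi$ such that $s(uf)=s(u)s(f)$ for $u\in\mathfrak d_s$.

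\begin{proposition}\label{free}
Every finite dimensional module $V$ over a polygon of Lie algebras is a quotient of a module $F$ which is bounded below, of finite type and free over $U\mathfrak s$, and which satisfies, for all $i$,
\begin{equation}\label{three}
f\in\mathfrak d_{s_i}F,\quad s_if\in\mathfrak d_{s_{i+1}}F,\quad s_{i+1}s_if\in\mathfrak d_{s_{i+2}}F
\quad\Longrightarrow\quad f\in\mathfrak z_iF .
\end{equation}
\end{proposition}

\begin{proof}
We use two general facts. The first concerns an amalgam $\mathfrak a*_{\mathfrak c}\mathfrak a'$ of Lie algebras. If $\mathfrak b\subseteq\mathfrak a$ and $\mathfrak b'\subseteq\mathfrak a'$ meet $\mathfrak c$ in the same subalgebra $\mathfrak z$, then $\mathfrak b*_{\mathfrak z}\mathfrak b'$ embeds in it. Indeed, by the Poincar\'e--Birkhoff--Witt theorem there are right $U\mathfrak z$-bases of $U\mathfrak b$ and $U\mathfrak b'$, containing $1$, that extend to right $U\mathfrak c$-bases of $U\mathfrak a$ and $U\mathfrak a'$. The alternating products of basis elements other than $1$ form a right basis of each amalgamated enveloping algebra \cite{cohn}, and the claim follows.

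For the second fact, let $F_{<k}$ be the truncation of a free $U\mathfrak a$-module that is bounded below. Let $T(\mathfrak a)$ be the degree $k$ part of $(U\mathfrak a)_+\otimes_{U\mathfrak a}F_{<k}$. Extending the module to degree $k$ amounts to giving a linear map $T(\mathfrak a)\to F_k$. The extension is again a truncated free module exactly when this map is injective. Free modules remain free over subalgebras, so $T$ takes inclusions of subalgebras to injections. By its universal property it takes amalgams to pushouts.

For each letter $s$, let $\mathfrak a_s$ be the amalgam of two copies of $\mathfrak s$ along $s\colon\mathfrak d_s\to\mathfrak d_{s^{-1}}$. It acts on every module over the polygon, an element $u$ of the second copy acting as $s^{-1}us$. We construct $F\to V$ by induction on degree, starting with zero below the degrees of $V$. The inductive hypothesis is that $F_{<k}$ is a truncated free module over every $\mathfrak a_s$, and hence over $\mathfrak s$.

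The space $T=T(\mathfrak s)$ is a partial representation with domains $T(\mathfrak d_s)$. In $\mathfrak a_{s_{i+1}}$, take $\mathfrak b=\mathfrak d_{s_i^{-1}}$ in the first copy and $\mathfrak b'=\mathfrak d_{s_{i+2}}$ in the second. By $2$-convexity both meet the amalgamated subalgebra in $\mathfrak z_{i+1}$. The two facts give
\[
T(\mathfrak b)\cap T(\mathfrak b')=T(\mathfrak z_{i+1})\quad\text{in }T(\mathfrak a_{s_{i+1}}).
\]
This says that $s_{i+2}s_{i+1}s_i$ has domain $T(\mathfrak z_i)$ in $T$. The relator acts trivially there, so $T$ is $3$-convex.

Let $V'\supseteq T$ be given by Lemma~\ref{extend}. Put $F_k=V'\oplus V_k$, and map $T$ into it by the inclusion and by the morphism $T\to V_k$ that comes from $F_{<k}\to V_{<k}$. The projection to $V_k$ extends our surjection. By (\ref{induced}) the map
\[
T(\mathfrak a_s)=T\oplus_{T(\mathfrak d_s)}T\to V',\qquad(t,t')\mapsto t+s^{-1}t',
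\]
is injective, so the inductive hypothesis persists. Our computation of the domain of $s_{i+2}s_{i+1}s_i$ is (\ref{three}) in degree $k$.
\end{proof}

\section{The de Rham Theorem for Surface Groups}\label{surfaces}

By a \emph{system} on a space we mean an $\infty$-local system of complexes of $\CC$-vector spaces. We use the following standard facts (see \cite{holstein}). Systems on a connected space are equivalent to differential graded modules over the chains on its loop space. So the homology $H_\bullet(W)$ of the fiber of a system $W$ is a module over the Pontryagin algebra. Also, the category of systems takes homotopy colimits of spaces to homotopy limits.

Every free module over the Pontryagin algebra is the homology of a system. If $H_\bullet(F)$ is free, homotopy classes of maps $F\to W$ are the same as module maps on homology. We call a system \emph{finite} if its total homology is finite dimensional.

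\begin{proposition}\label{realize}
Let $M$ be a finite complex with $\pi$ as in Theorem~\ref{main}. Let $W$ be a system whose homology is bounded above, and suppose that each $H_j(W)$ is injective or locally finite as a $\pi$-module. Let $H'\subseteq H_\bullet(W)$ be a graded $\cP$-submodule on which $\pi$ acts locally finitely. For each $c\in H'$ there is a map from a finite system to $W$ whose image on homology contains $c$ and lies in $H'$.
\end{proposition}

\begin{proof}
If $f$ is a finite covering and $V\to f^*W$ solves the problem there, then its adjoint $f_!V\to W$ solves it on $M$. So assume for now that $\pi$ is the group of Section~\ref{partial}.

\emph{Step 1. A polygon of spaces.} Let $\Sigma$ be the presentation complex of $\pi$, which is a surface. Let $\Pi\subseteq\widetilde\Sigma$ be the polygon dual to the base vertex. After subdivision, choose a simplicial map $M\to\Sigma$ inducing the identity of $\pi$. Let $Y\subseteq\tM$ be the preimage of $\Pi$, and $N_s$ the preimage of its side $\Pi\cap s^{-1}\Pi$. Let $C_i=N_{s_{i-1}^{-1}}\cap N_{s_i}$ be the preimages of the corners. Then $M$ is obtained from $Y$ by the identifications $s\colon N_s\to N_{s^{-1}}$.

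We enlarge these complexes by attaching cells, always extending the map $Y\to\tM$ compatibly with the letters. A cell attached to a corner is copied to all corners, and is included in the sides containing them. A cell attached to a side is copied to the paired side. All cells are included in $Y$. At each stage we treat first the corners, then the sides, and then $Y$. Finitely many cells of dimension at most $2$ make all these spaces simply connected.

Now take $k=2,3,\ldots$ in turn. The images of $\pi_k(Y)\otimes\QQ$ and $\pi_k(N_s)\otimes\QQ$ form a partial representation in $E=\pi_k(\tM)\otimes\QQ$. Let $S''\to E$ be given by Lemma~\ref{convex}. We have compatible maps
\[
\pi_k(C_i)\otimes\QQ\to Z_i,\qquad\pi_k(N_s)\otimes\QQ\to D_s,\qquad\pi_k(Y)\otimes\QQ\to S''.
\]
Make them surjective by wedging on finitely many $k$-spheres, and injective by attaching finitely many $(k+1)$-cells, in the order just prescribed. In a simply connected complex these operations add a free summand to $\pi_k$ and divide it by the attaching classes, so the maps to $S''$ extend. Lower homotopy groups are unchanged. The map to $\tM$ also extends once the classes are replaced by suitable multiples, because the maps to $E$ factor through $S''$.

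In the limit the complex homotopy Lie algebras of $Y$, $N_s$ and $C_i$ form a polygon $\mathfrak s$, $\mathfrak d_s$, $\mathfrak z_i$. The space $X$ obtained from $Y$ by pairing its sides contains $M$, and we have a retraction $r\colon X\to M$. Up to homotopy,
\begin{equation}\label{cells}
X=Y\ \cup\ \bigcup_aN_a\times[0,1]\ \cup\ C_1\times D^2,
\end{equation}
where $a$ runs over the $2g$ generators and the pieces are attached like the cells of $\Sigma$.

\emph{Step 2. A system on $X$.} The homology of $r^*W$ is a module over the polygon. The algebra $\mathfrak s$ has finite type and raises degree, while $H'$ is bounded above and locally finite for $\pi$. So $c$ lies in a finite dimensional graded submodule $V\subseteq H'$ over the polygon. Let $\psi\colon F\to V$ be given by Proposition~\ref{free}.

Since $F$ is free over $U\mathfrak s$, it is the homology of a system on $Y$. Since it is free over each $U\mathfrak d_a$, the operators $a$ lift to equivalences between the restrictions to paired sides. Since it is free over $U\mathfrak z_1$, their composite around the relator is homotopic to the identity on $C_1$. So the system extends over (\ref{cells}). We call it $F$ also.

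\emph{Step 3. The obstruction to realizing $\psi$.} Write $H=H_\bullet(W)$. The filtration (\ref{cells}) gives a spectral sequence for the maps $F\to r^*W$. Its first page has three columns:
\[
\Hom_{\mathfrak s}(F,H)\longrightarrow\bigoplus_a\Hom_{\mathfrak d_a}(F,H)\xrightarrow{\ \beta_H\ }\Hom_{\mathfrak z_1}(F,H).
\]
The map $\psi$ is a cycle, since it commutes with $\pi$. It is induced by a map of systems if $d_2\psi$ vanishes in the cokernel of $\beta_H$. We claim that $\beta_{H\otimes\cO}$ is surjective, where $\cO$ is as in Corollary~\ref{fpinj} and has trivial $\mathfrak s$-action.

The three functors of $H$ are exact. In each degree they involve only finitely many homogeneous components of $H$. Filtering by degree, we may replace $H$ by one component $Q$, with trivial $\mathfrak s$-action. Then $\beta$ is obtained by applying $\Hom_\pi(-,Q\otimes\cO)$ to a map of finitely generated free modules
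\[
\partial\colon\CC\pi\otimes(F/\mathfrak z_1F)_k\longrightarrow\bigoplus_a\CC\pi\otimes(F/\mathfrak d_aF)_k .
\]
This is the cellular boundary of $\widetilde\Sigma$ in which a coefficient $f$ on a face contributes, up to sign, the class of $s_{i-1}\cdots s_1f$ in $F/\mathfrak d_{s_i}F$ to its $i$th edge.

The map $\partial$ is injective. To see this, index the faces by $\pi$, so that the neighbor of the face $h$ across its $i$th edge is $h\gamma_i$. The $2g$ side pairings $\gamma_i$, taken up to inversion, form a basis of $H_1(\pi;\RR)$. The edges $3,4,5$ carry three different generators, so some homomorphism $\pi\to\RR$ is positive on $\gamma_3,\gamma_4,\gamma_5$. In the support of a nonzero cycle, take a face on which this homomorphism is greatest. Its neighbors across those three edges are outside the support. Its coefficient therefore vanishes on three consecutive edges, and is zero by (\ref{three}). This is a contradiction.

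If $Q$ is injective, then $Q\otimes\cO$ is a directed union of injective modules. If $Q$ is locally finite, then $Q\otimes\cO$ is a sum of copies of $\cO$, and Corollary~\ref{fpinj} applies. The claim follows in both cases.

Consequently $d_2\psi$ dies in $H\otimes G$ for some finite dimensional submodule $G\subseteq\cO$ containing $1$. We obtain a map $F\to r^*W\otimes G$ inducing $\psi\otimes1$. The corresponding map $F\otimes G^*\to r^*W$ has image $V$ on homology. Restrict it to $M$. Since $W$ is bounded above, it factors through a Postnikov truncation of its source, which is a finite system.

If $\pi$ is free, take $\Sigma$ to be a wedge of circles. There are then no relator and no corners. Lemma~\ref{convex} is not needed, and in Lemma~\ref{extend} any extension of the generators to $S'$ will do. The spectral sequence has two columns, so there is no obstruction.
\end{proof}

It remains to relate systems to integrals. The next lemma is in the spirit of the higher Riemann--Hilbert correspondence \cite{bs}. Let $p\colon P\to M$ be the end point map on the space of paths starting at $x$, and let $J=Rp_*\CC$. Then $H_{-k}(J)=H^k(\Omega)$, with $\cP$ acting by translation. Since $P$ is contractible, homotopy classes of maps $V\to J$ correspond to functionals on $H_0(V)$. In particular, such a map vanishes if it vanishes on homology.

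\begin{lemma}\label{universal}
Suppose $M$ is tame and $L$ is full. There is a map of systems $K\to J$ which induces integration $H^\bullet(EB^L)\to H^\bullet(\Omega)$ on homology. The group $\pi$ acts locally finitely on $H_\bullet(K)$. For every finite system $V$, the map $[V,K]\to[V,J]$ on homotopy classes is bijective.
\end{lemma}

\begin{proof}
By Proposition~\ref{basis} we may write $EB^\Lambda=\bigoplus_{\delta\in\Lambda}G_\delta\otimes V_\delta$. Here $G_\delta$ is the complex spanned by the words $w=\lambda[\omega_1|\cdots|\omega_n]$ with $\lambda\in V_{\delta_0}^*$ and $\delta_n=\delta$. For open $O\subseteq M$ put $K(O)=\bigoplus_\delta G_\delta\otimes E^\bullet(O;\delta)$, with the bar differential
\[
d(w\otimes\eta)=dw\otimes\eta+(-1)^{\epsilon_n}w\otimes\nabla\eta+(-1)^{\epsilon_{n-1}}\lambda[\omega_1|\cdots|\omega_{n-1}]\otimes\omega_n\wedge\eta .
\]
The last term is absent if $n=0$. Send $w\otimes\eta$ to the form $w\wedge p^*\eta$ on $p^{-1}O$. This is a chain map by the proof of Proposition~\ref{dformula}, the last term being the boundary value at $t=1$. Integration gives a map to the complex $J(O)$ of smooth singular cochains on $p^{-1}O$.

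Both presheaves satisfy Mayer--Vietoris for finite covers. Both take inclusions of contractible open sets to quasi-isomorphisms; for $K$ this follows by filtering by length and using the Poincar\'e lemma. On a finite good cover they therefore define a map of systems. For contractible $O\ni x$, the same filtration shows that evaluation at $x$ is a quasi-isomorphism $K(O)\to EB^\Lambda$. So the map on homology is integration. The graded pieces of the filtration are sums of shifted finite dimensional local systems. As $\pi$ is finitely generated, extensions of locally finite modules are locally finite, and the second assertion follows.

Every finite system is an iterated extension of shifts of members of $\Lambda$. So it suffices to compare the mapping complexes for $V\in\Lambda$. By Mayer--Vietoris, the mapping complex from $V$ to $K$ is $\bigoplus_\delta G_\delta\otimes E^\bullet(M;\Hom(V,\delta))$. By Schur's lemma and the length filtration it is quasi-isomorphic to its subcomplex
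\[
(G_V\otimes\mathrm{id})\ \oplus\ \bigoplus_\delta G_\delta\otimes C(\delta,V).
\]
The last term of $d$ maps the words of positive length in the first summand isomorphically onto the second summand. So the cohomology is $V^*\otimes\mathrm{id}$, in degree zero. Evaluation on the constant path identifies it with $H^\bullet(P;p^*V^*)=V^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each $H^k(\Omega)$ is dual to a free $\CC\pi$-module, and so is injective. Apply Proposition~\ref{realize} with $W=J$ and $H'=\cR$. It shows that each class of $\cR$ comes from a finite system $V\to J$. This map lifts to $K$ by Lemma~\ref{universal}, so (\ref{dR}) is surjective.

Now take $W=K$, and let $H'$ be the kernel of integration. Each $c\in H'$ comes from a finite system $V\to K$ with image in $H'$. The composite $V\to J$ vanishes on homology, and so is zero. By Lemma~\ref{universal} the map $V\to K$ is zero. Hence $c=0$.
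\end{proof}

\section{Exponential Iterated Integrals for Polycyclic Groups}\label{polycyclic}

In this section we prove Theorem~\ref{poly} and then construct the example that shows it to be sharp. We use the following theorem of Donkin \cite{donkin}: if $\pi$ is virtually polycyclic, the injective hull of a finite dimensional $\CC\pi$-module is locally finite. Recall also that $\CC\pi$ is Noetherian.

\begin{lemma}\label{injective}
Suppose that $M$ is tame, $\pi$ is virtually polycyclic and $\Lambda$ contains its weights. Then $H^\bullet(A)$ maps isomorphically onto $H^\bullet(\tM)_\Lambda$.
\end{lemma}

\begin{proof}
First, $H^1(\pi;Q)=0$ for every finite dimensional irreducible $Q$ that is not a weight. Let $N$ be the bottom term of the normal series. If $Q^N=0$ then $H^\bullet(N;Q)=0$, since $N$ is finite or abelian, and the claim follows. Otherwise $N$ acts trivially and $\Hom_\pi(N,Q)=0$, so inflation and induction on the series apply.

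If $V\in\Lambda$ and $V'\notin\Lambda$ are irreducible, then $\Hom(V',V)$ is semisimple by Chevalley's theorem. It has no summand $Q\in\Lambda$, since $V'$ would then embed in $Q^*\otimes V$. So $\Ext^1_\pi(V',V)=0$.

Take an injective hull of $\cO$ inside the injective module $\CC^\pi$, and let $Q$ be a finitely generated submodule of it. Then $Q\cap\cO=Q_\Lambda$ is finite dimensional and essential in $Q$. By Donkin's theorem $Q$ is finite dimensional. An irreducible submodule of $Q/Q_\Lambda$ would lie outside $\Lambda$, and so would lift to $Q$. This contradicts essentiality. Thus $Q\subseteq\cO$, and $\cO$ is injective.

Finally, $A$ is the union of the complexes $E^\bullet(M;V)$ over the finite dimensional submodules $V\subseteq\cO$. Since $M$ has the homotopy type of a finite complex,
\[
H^k(A)=H^k(M;\cO)=\Hom_\pi(H_k(\tM),\cO)=H^k(\tM)_\Lambda .
\]
The last equality holds because $H_k(\tM)$ is a finitely generated module.
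\end{proof}

For any $M$ and $L$ there is a subalgebra $A'\subseteq\bar A$, without unit, defined as follows. It is zero below degree $2$. In degree $2$ it is a space of closed forms mapping isomorphically to $H^2(A)$. In degree $3$ it is a complement to $dA^2$, and in higher degrees it is all of $A$. The inclusion is a quasi-isomorphism. So, by the length filtration, $H^\bullet(B(A))$ can be computed from words in $A'$.

\begin{proof}[Proof of Theorem~\ref{poly}]
By Lemma~\ref{kappa} it suffices to study $\kappa$. Write $H_j=H_j(\tM)$. We have $U_1=H_2$ and the classical exact sequence
\[
H_4\longrightarrow H_2\otimes H_2\longrightarrow U_2\longrightarrow H_3\longrightarrow0,
\]
whose maps are the reduced diagonal, the Pontryagin product and the homology suspension. For a closed form $\eta$, the integral $\int\eta$ represents its cohomology suspension. So for $k=1,2$ the primitive elements of $\bar\cR^k$ lie in $H^{k+1}(\tM)_\Lambda$. By Lemma~\ref{injective}, $\kappa$ maps the classes of length one bijectively onto them. This settles degree $1$.

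In degree $2$, a cocycle has the form $[\xi]+\sum[\alpha_i|\beta_i]$ with $\xi\in A'^3$, $\alpha_i,\beta_i\in A'^2$ and $d\xi=\sum\alpha_i\wedge\beta_i$. Its reduced coproduct is $\sum\alpha_i\otimes\beta_i$. If $\kappa$ kills the cocycle, this tensor vanishes, and then so does $\xi$. Conversely, let $\phi\in\bar\cR^2$. Its reduced coproduct is a tensor $\sum\alpha_i\otimes\beta_i$ in $A'^2\otimes A'^2$. By the exact sequence $\sum\alpha_i\wedge\beta_i$ vanishes in $H^4(\tM)$, and hence in $H^4(A)$. So it belongs to a cocycle as above. The image of this cocycle differs from $\phi$ by a primitive element, which is in the image of $\kappa$.

Now suppose $H_j=0$ for $j\ge4$. Then $A'$ has a quasi-isomorphic quotient $H^2(A)\oplus H^3(A)$ with zero product and differential. Hence $H^\bullet(B(A))$ is the cofree connected coalgebra on its classes of length one. Also $\tM$ is rationally a wedge of $2$-spheres and $3$-spheres, so $U$ is generated in degrees $1$ and $2$. Therefore $\kappa$ is bijective on all primitive elements, and so is injective. By cofreeness it has a left inverse which is a coalgebra map. That map is injective on primitive elements, and hence injective. So $\kappa$ is bijective.
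\end{proof}

The example rests on two curves in $(\CC^*)^2$ whose product is dense but misses the identity.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $u,v$ generate $\ZZ^2\subseteq\pi$, and put
\[
p_1=u+v-1,\qquad p_2=u^{-1}+v^{-1}+1 .
\]
Let $\Gamma_i$ be the curve of characters of $\ZZ^2$ that kill $p_i$. A character $(y,z)$ lies in $\Gamma_1\Gamma_2$ exactly when the equations $\xi+\eta=1$ and $\xi/y+\eta/z=-1$ have a solution in $(\CC^*)^2$. They have one if $y$, $z$ and $-1$ are distinct. They have none if $y=z=1$.

Since $\Gamma_1\Gamma_2$ is dense, the diagonal map from $\CC[\ZZ^2]$ to $\CC[\ZZ^2]/(p_1)\otimes\CC[\ZZ^2]/(p_2)$ is injective. Decomposing $\pi$ into cosets shows that
\begin{equation}\label{diagonal}
\CC\pi\to(\CC\pi/\CC\pi p_1)\otimes(\CC\pi/\CC\pi p_2),\qquad h\mapsto h\otimes h\quad(h\in\pi),
\end{equation}
is injective also.

Take a closed $n$-manifold with fundamental group $\pi$, and let $M_1$ be its connected sum with $S^2\times S^2\times S^{n-4}$. Let $N=S^2\times S^2\times\{\mathrm{pt}\}\subseteq M_1$, and let $a,b\in\pi_2(M_1)$ be the factors of $N$. Using parallel copies of the factors, represent $p_1a$ and $p_2b$ by disjoint embedded spheres that avoid $N$. Their normal bundles are trivial, because $w_2$ vanishes on $a$ and $b$. Let $M$ be the result of surgery on them. Since $n\ge6$, it has the same $\pi_1$ and $\pi_2$ as the trace of the surgery. So $\pi_1(M)=\pi$, the manifold $M$ contains $N$, and $p_1a=p_2b=0$ in $\pi_2(M)$.

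Collapsing and projecting gives a map $M_1\to K(\pi,1)\vee N$. It extends over the trace, and so gives a map from $M$ to
\[
X=(K(\pi,1)\vee N)\cup_{p_1a}e^3\cup_{p_2b}e^3 .
\]
Let $\omega$ represent the pullback of the class dual to the top cell of $N$. Then $\int_N\omega=1$.

The module $H_4(\widetilde X)$ is free on the class of $N$. One component of its reduced diagonal is (\ref{diagonal}), so it contains no nonzero spherical class. Hence $\omega$ vanishes on $\pi_4(M)$. The integral $\int\omega$ is primitive, so it vanishes on $U_+^2$ and is invariant under translation by $\pi$. Since $U_3$ is spanned by $\pi_4(M)$ and products, $\int\omega$ vanishes on $H_3(\Omega)$.

Suppose that it is exact in some $EB^L$. By Theorem~\ref{zero} and Proposition~\ref{product}, $[\omega]$ is exact in $B(A)$. Computing with $A'$, we find closed forms $\alpha_i,\beta_i\in A^2$ such that $\omega-\sum\alpha_i\wedge\beta_i$ is exact on $\tM$. Integration over the translates of a lift of $N$ gives
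\[
1=\sum_i\big(\alpha_i(ha)\,\beta_i(hb)+\alpha_i(hb)\,\beta_i(ha)\big)\qquad(h\in\ZZ^2).
\]
For closed $\alpha\in A^2$, the function $h\mapsto\alpha(ha)$ is an exponential polynomial killed by $p_1$. So the characters occurring in it lie on $\Gamma_1$. Those of $h\mapsto\alpha(hb)$ lie on $\Gamma_2$. The right side therefore involves only characters in $\Gamma_1\Gamma_2$, and cannot equal $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Virtually cyclic groups are covered by Theorem~\ref{main}, and degrees at most $2$ by Theorem~\ref{poly}. Any other virtually polycyclic group has one end and contains $\ZZ^2$. For such a group Poincar\'e duality gives $H_n(\tM)=H^0_c(\tM)=0$ and $H_{n-1}(\tM)=H^1_c(\tM)=0$. So if $n\le5$, Theorem~\ref{poly} applies in all degrees. If $n\ge6$, Theorem~\ref{counter} gives a manifold for which (\ref{dR}) is not injective in degree $3$.
\end{proof}

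\end{document}
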